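# Optimal moments and optimal rates for the kinetic Fokker–Planck equation on a compact manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Villani proved that solutions of the kinetic Fokker–Planck equation on the tangent bundle of a compact manifold converge exponentially in entropy, provided the initial datum has a large, dimension-dependent number of velocity moments. We show that two moments are necessary and sufficient. We find the optimal exponent for each moment class, and we determine the entropy contraction coefficient up to a constant factor. Convergence in Fisher information, previously conditional, is proved under any moment of order greater than three. We also give an explicit rate, of optimal order in the friction, in terms of a logarithmic Sobolev constant and a lower bound on sectional curvature. An example shows that a Ricci bound does not suffice, in contrast with the $L^2$ theory.

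## 1. Introduction

### 1.1 Setting

Let $M$ be a smooth compact connected Riemannian manifold of dimension $n$, without boundary. Let $\gamma>0$, and let $U\in C^\infty(M)$ be normalised so that $\pi=e^{-U}dx$ is a probability measure. On $TM$, write $\xi$ for the geodesic vector field, $\nabla_V$ and $\nabla_H$ for the vertical and horizontal gradients, and $\langle v\rangle=(1+|v|^2)^{1/2}$. The equation is
$$
\partial_tf+\xi f-\nabla U\cdot\nabla_Vf=\gamma\,\nabla_V\cdot(\nabla_Vf+vf).
$$
Its solution with initial probability measure $f_0$ is $f_t=f_0P_t$, where $P_t$ is the Markov semigroup generated by
$$
L=\xi-\nabla U\cdot\nabla_V+\gamma(\Delta_V-v\cdot\nabla_V).
$$
The equilibrium is $\mu=(2\pi)^{-n/2}e^{-U-|v|^2/2}\,dx\,dv$, and $\|\cdot\|_p$ is the norm of $L^p(\mu)$. For a probability measure $f=h\mu$, set
$$
H(f)=\int h\log h\,d\mu,\qquad I(f)=4\int\big(|\nabla_V\sqrt h|^2+|\nabla_H\sqrt h|^2\big)d\mu,\qquad E_s(f)=\int\langle v\rangle^s\,df .
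$$
The moment $E_s$ is defined for every $f$. We put $H=I=\infty$ if $f$ has no density.

Let $L^2_0$ be the mean-zero subspace of $L^2(\mu)$, and define
$$
r(t)=\|P_t\|_{L^2_0\to L^2_0},\qquad \eta(t)=\sup_{0<H(f_0)<\infty}\frac{H(f_t)}{H(f_0)} .
$$
The spectral gap is $\lambda=\inf\{-\operatorname{Re}\beta:\beta\in\operatorname{spec}(L|_{L_0^2})\}$, with $\inf\emptyset=\infty$. We shall see that $\lambda>0$, and that if $\lambda<\infty$ then $r(t)\asymp(1+t)^ke^{-\lambda t}$ for some integer $k\ge0$. If $U=0$, then $\lambda\le2\gamma$, because $|v|^2-n$ is an eigenfunction.

### 1.2 Previous results

**Entropy on manifolds.** The best result I know is the main theorem of Villani [V, §1 and §20], for $U=0$ and $\gamma=1$. It gives a large $s_0(n)$ and some $\nu(M)>0$ such that $E_{s_0}(f_0)<\infty$ implies $H(f_t)=O(e^{-\nu t})$. Decay of $I(f_t)$ is obtained there only under an unproved Gaussian tail hypothesis on the solution. The dependence of the $L^1$ theory on the friction is listed as open in [V, §21].

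**$L^2$ on manifolds.** The spectral theory goes back to Bismut and Lebeau [BL]. Suppose $\mathrm{Ric}+\nabla^2U\ge-K$ and $\pi$ has spectral gap $m$. Then $r(t)$ decays at rate at least $c\gamma m/(\gamma^2+m+K)$, with universal constants. This is due to Cao, Lu and Wang [CLW] in $\mathbb R^n$ and to Eberle and Lörler [EL] on manifolds. Ye, Wang and Zhang [YWZ] improved the constants.

**Entropy in $\mathbb R^n$.** Lu [Lu] proved a dimension-free rate of optimal order for convex $U$ satisfying a logarithmic Sobolev inequality. Li and Lu [LL] allow $\nabla^2U\ge-K$, provided $K$ is smaller than the Talagrand constant of $\pi$. For linear drifts, the sharp entropy rate is determined by the spectrum [AE, AEW].

### 1.3 New results

Constants $C,c>0$ may depend on $M,U,\gamma,s$ unless stated otherwise. In Theorem 1(d) they may also depend on the chosen datum.

**Theorem 1 (optimal moments and rates).**

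(a) *For every probability measure $f_0$ and every $t>0$, $H(f_t)<\infty$ if and only if $E_2(f_0)<\infty$.*

(b) *For every probability measure $f_0$ and every $t\ge1$,*
$$
H(f_t)\le C\,E_s(f_0)\,\big(r(t)^2+e^{-s\gamma t}\big)\qquad\text{if } s\ge2,
$$
$$
I(f_t)\le C\,E_s(f_0)\,\big(r(t)^2+e^{-s\gamma t}\big)\qquad\text{if } s>3.
$$

(c) *For all $t\ge0$,*
$$
\max\{r(t)^2,e^{-2\gamma t}\}\le\eta(t)\le C\max\{r(t)^2,e^{-2\gamma t}\}.
$$

(d) *If $\lambda<\infty$, some $f_0$ with $df_0/d\mu$ bounded satisfies $H(f_t)\ge c\,r(t)^2$ for large $t$. For each $s\ge2$, some $f_0$ with $E_s(f_0)<\infty$ satisfies $H(f_t)\ge c\,t^{-s-2}e^{-s\gamma t}$ for large $t$.*

Thus the optimal value in Villani's theorem is $s_0=2$, in every dimension. With $s\ge2$ moments the optimal exponent is $\min(2\lambda,s\gamma)$. When $U=0$, four moments give the full spectral rate, both in entropy and in Fisher information.

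Since $\mu$ satisfies a logarithmic Sobolev inequality $H\le CI$ [V, §16], the lower bounds in (d) also apply to $I$. The moment threshold for $I$ therefore lies in $[2,3]$. I do not determine it.

For the next theorem, write $\mathcal H(\sigma)$ for the entropy relative to $\pi$ of a probability measure $\sigma$ on $M$. By compactness, there is $\alpha>0$ such that for all $\sigma$
$$
\mathcal H(\sigma)\le\frac1{2\alpha}\int\Big|\nabla\log\frac{d\sigma}{d\pi}\Big|^2d\sigma .\tag{1.1}
$$

**Theorem 2 (explicit rate).** *Assume (1.1), $\mathrm{Sec}\ge-\kappa$ and $\nabla^2U\ge-K_0$, where $\kappa,K_0\ge0$. Put $K=K_0+2n\kappa$ and $\zeta=1+\sqrt\kappa\operatorname{diam}M$. Then for all $\gamma>0$, all $f_0$ and all $t\ge0$,*
$$
H(f_t)\le2e^{-\nu t}H(f_0),\qquad \nu=\frac{\gamma\alpha}{16\,\big(\gamma^2+\zeta(\alpha+K)\big)} .\tag{1.2}
$$

There is no smallness condition, so the theorem applies to every $(M,U)$. If $\mathrm{Sec}\ge0$, the bound is dimension-free. If moreover $U=0$ and $\gamma=\sqrt\alpha$, then $\nu=\sqrt\alpha/32$. The order $\min(\gamma,1/\gamma)$ is optimal on every manifold (Remark 9).

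**Theorem 3 (a Ricci bound does not suffice).** *There are smooth metrics $g_\varepsilon$ on $S^2\times S^2$ with $\mathrm{Ric}\ge1$ such that, for $U=0$ and all $\gamma,T>0$, we have $\eta_{g_\varepsilon}(T)\to1$ as $\varepsilon\to0$.*

These metrics have bounded diameter and satisfy (1.1) with $\alpha=1$. By the $L^2$ results above, $r(t)$ decays exponentially, uniformly in $\varepsilon$. Their entropy relaxation times nevertheless tend to infinity.

The proof of Theorem 2 also removes the restriction on the size of $K$ in the Euclidean result of Li and Lu.

**Corollary 4.** *Let $U\in C^\infty(\mathbb R^n)$ satisfy $\nabla^2U\ge-K$ for some $K\ge0$, and assume (1.1). Then (1.2) holds on $\mathbb R^n\times\mathbb R^n$ with $\zeta=1$.*

This corollary uses a theorem from the preprint [LL], stated in §4. The proofs of Theorems 1–3 use neither [LL] nor the estimates of [V].

## 2. Preliminaries

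### The process

We use the standard frame bundle construction [J]. Let $OM$ be the orthonormal frame bundle, with standard horizontal vector fields $D_1,\dots,D_n$. Lift functions on $TM$ to $OM\times\mathbb R^n$ through $(\omega,w)\mapsto\omega w$, and write $\partial_i=\partial/\partial w^i$. Then $\nabla_V=(\partial_i)$, $\nabla_H=(D_i)$ and $\xi=\sum w^iD_i$.

The diffusion generated by $L$ is $Z_t=(X_t,V_t)=\omega_tw_t$, where
$$
\dot\omega_t=\sum_i w^i_tD_i(\omega_t),\qquad dw_t=-(\gamma w_t+\omega_t^{-1}\nabla U)\,dt+\sqrt{2\gamma}\,dB_t .
$$
Put $G_t=\sqrt{2\gamma}\int_0^te^{-\gamma(t-t')}dB_{t'}$. This is a centred Gaussian vector with covariance at most the identity, independent of $Z_0$. Duhamel's formula gives
$$
\big|\,|V_t|-e^{-\gamma t}|V_0|\,\big|\le|G_t|+\gamma^{-1}\|\nabla U\|_\infty .\tag{2.1}
$$
In particular, $E_s(f_t)\le C(1+e^{-s\gamma t}E_s(f_0))$.

### Regular solutions

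Call a smooth function *tame* if its lift and each derivative of its lift are $O(e^{C|w|})$, where $C$ may depend on the derivative.

The noise above is additive, and all derivatives of the drift are $O(1+|w|)$. By Gronwall's lemma and induction, each derivative of the stochastic flow is bounded on $[0,T]$ by $C\exp(C\sup_{t\le T}|w_t|)$. By (2.1), $P_t$ therefore preserves tame functions, locally uniformly in $t$. Itô's formula then gives $\partial_tP_t\varphi=P_tL\varphi=LP_t\varphi$ for tame $\varphi$.

Let $J\varphi(x,v)=\varphi(x,-v)$. Integration by parts gives $L^*=JLJ$ on tame functions. Hence $P_t^*=JP_tJ$ in $L^2(\mu)$, and $(h_0\mu)P_t=(P_t^*h_0)\mu$.

Call a solution $f_t=h_t\mu$ *regular* if $h_0$ is tame and lies between two positive constants. These properties persist in time. Together with the Gaussian decay of $\mu$, they justify the differentiations and integrations by parts on $TM$ below.

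### Entropy

The functionals $H$ and $I$ are convex and weakly lower semicontinuous. We have $H(h\mu)=\int\Psi(h)\,d\mu$, where
$$
\Psi(h)=h\log h-h+1,\qquad \frac{(h-1)^2}{2(1+h)}\le\Psi(h)\le(h-1)^2 .\tag{2.2}
$$
Jensen's inequality gives, for any measurable set $\Omega$ with $\mu(\Omega)>0$,
$$
H(h\mu)\le\log\|h\|_2^2,\qquad H(f)\ge f(\Omega)\Big(\log\frac{f(\Omega)}{\mu(\Omega)}-1\Big).\tag{2.3}
$$
The variational formula for entropy, applied to $\langle v\rangle^2/4$, gives
$$
E_2(f)\le4H(f)+C.\tag{2.4}
$$

## 3. A second-order inequality for the Wasserstein distance

Let $f_t$ be a regular solution, and let $\rho_t$ be the density of its position marginal with respect to $dx$. The conditional law of $v$ given $x$ has mean $m(x)$, covariance $\Sigma(x)>0$, and entropy $\mathsf h(x)$ relative to the standard Gaussian. Then
$$
H(f_t)=H_x+H_v,\qquad H_x=\mathcal H(\rho_t),\qquad H_v=\int\mathsf h\,\rho_t\,dx .
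$$
The Gaussian logarithmic Sobolev inequality in each fibre gives
$$
\frac d{dt}H(f_t)=-\gamma\int\frac{|\nabla_Vh_t|^2}{h_t}\,d\mu\le-2\gamma H_v .\tag{3.1}
$$

The next proposition is a Riemannian version of the Euclidean inequalities of Lu [Lu] and Li and Lu [LL]. The idea of pairing the covariance with the Hessian of the transport potential is theirs.

**Proposition 5.** *Under the assumptions of Theorem 2, let $\mathcal H(\sigma)<\infty$ and $\mathcal D(t)=\frac12W_2^2(\rho_t,\sigma)$. Then $\mathcal D$ is locally semiconcave, and*
$$
\mathcal D''+\gamma\mathcal D'\le4\zeta H_v-H_x+\mathcal H(\sigma)+K\mathcal D,\qquad(\mathcal D')^2\le4H_v\mathcal D.\tag{3.2}
$$
*The first inequality holds in distributions and the second almost everywhere.*

We use two standard facts, and identify $\sigma$ with its density.

**(T1) Hessian comparison.** If $y=\exp_x(-p)$ and $|p|=d(x,y)$, then for all $w\in T_xM$,
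$$
\tfrac12d^2(\exp_xw,y)\le\tfrac12d^2(x,y)+p\cdot w+\tfrac\zeta2|w|^2 .
$$
See [CMS, Lemma 3.12], and note that $\ell\coth\ell\le1+\ell$.

**(T2) Jacobian equation** ([Mc]; [CMS, Proposition 4.1 and Theorem 4.2]). The optimal map from $\rho$ to $\sigma$ is $T=\exp(-\nabla\phi)$, where $\phi$ is semiconcave and $|\nabla\phi(x)|=d(x,Tx)$ almost everywhere. For $\rho$-almost every $x$, the Alexandrov Hessian $B=\nabla^2\phi(x)$ exists, $Tx$ is not a cut point of $x$, and
$$
\rho(x)=\sigma(Tx)\det Y\,\det(A-B),\qquad A-B>0 .
$$
Here $Y=d(\exp_x)_{-\nabla\phi(x)}$, and $A$ is the Hessian at $x$ of $\frac12d^2(\cdot,Tx)$.

Put $\ell=\sqrt\kappa\,d(x,Tx)$ and $\zeta_x=\ell\coth\ell\in[1,\zeta]$. The Hessian and volume comparison theorems give $A\le\zeta_x$ and $\det Y\le(\sinh\ell/\ell)^{n-1}$.

*Proof of Proposition 5.*

**Step 1: second variation.** Test the equation against functions of $x$ and against functions linear in $v$. This gives
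$$
\partial_t\rho+\operatorname{div}(\rho m)=0,\qquad \rho\,(a+\gamma m)=-\operatorname{div}(\rho\Sigma)-\rho\nabla U,\qquad a:=\partial_tm+\nabla_mm .
$$
The flow of the smooth field $m$ transports $\rho_t$ to $\rho_{t+\delta}$. It has the form $x\mapsto\exp_x(\delta m+\frac12\delta^2a+O(\delta^3))$. Couple this flow with the optimal map $T$ at time $t$. By (T1),
$$
\mathcal D(t+\delta)\le\mathcal D(t)+A_1\delta+\tfrac12A_2\delta^2+C|\delta|^3,
$$
where
$$
A_1=\int\nabla\phi\cdot m\,\rho,\qquad A_2=\int(\nabla\phi\cdot a+\zeta|m|^2)\,\rho .
$$
Since $|\nabla\phi|\le\operatorname{diam}M$, the numbers $A_1,A_2,C$ are bounded locally uniformly in $t$. Hence $\mathcal D$ is locally semiconcave, and the singular part of $\mathcal D''$ is nonpositive. Almost everywhere, $\mathcal D'=A_1$ and the absolutely continuous part of $\mathcal D''$ is at most $A_2$.

The singular part of the distributional Hessian of $\phi$ is also nonpositive, and $\rho\Sigma$ is smooth and positive. Integration by parts therefore gives
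$$
A_2+\gamma A_1\le\int\big(\zeta|m|^2+\operatorname{tr}(B\Sigma)-\nabla U\cdot\nabla\phi\big)\rho .\tag{3.3}
$$

**Step 2: the covariance.** Gaussians maximise Shannon entropy at fixed covariance, so
$$
2\mathsf h\ge|m|^2+\operatorname{tr}\Sigma-n-\log\det\Sigma\ge|m|^2 .
$$
With Cauchy–Schwarz, this proves $A_1^2\le4H_v\mathcal D$.

Let $\theta=1/(2\zeta)$. Since $B<\zeta_x\le\zeta$, the matrix $1-\theta B$ is positive. The matrix $N=(1-\theta B)\Sigma$ then has positive eigenvalues, so $\operatorname{tr}N-n\ge\log\det N$. Combining this with the previous display,
$$
\operatorname{tr}(B\Sigma)\le4\zeta\mathsf h-2\zeta|m|^2-\theta^{-1}\log\det(1-\theta B).\tag{3.4}
$$

**Step 3: the Jacobian.** For an eigenvalue $\beta<\zeta_x$ of $B$, write
$$
1-\theta\beta=(1-\theta)\,\frac{1-\theta\zeta_x}{1-\theta}+\theta\,(\zeta_x-\beta).
$$
By concavity of the logarithm and $\theta\zeta_x\le\frac12$,
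$$
\log(\zeta_x-\beta)-\theta^{-1}\log(1-\theta\beta)\le\frac{1-\theta}\theta\log\Big(1+\frac{\theta(\zeta_x-1)}{1-\theta\zeta_x}\Big)\le2(\zeta_x-1).
$$
Also $\zeta_x-1\le\ell^2/3$ and $\log(\sinh\ell/\ell)\le\ell^2/6$. So (T2) yields
$$
\log\frac{\rho(x)}{\sigma(Tx)}\le\frac{n\ell^2}6+\log\det(\zeta_x-B)\le\theta^{-1}\log\det(1-\theta B)+n\kappa\,d^2(x,Tx).\tag{3.5}
$$
Finally, $\nabla^2U\ge-K_0$ gives
$$
-\nabla U\cdot\nabla\phi\le U(Tx)-U(x)+\tfrac12K_0\,d^2(x,Tx).
$$
By this inequality, (3.4) and (3.5), the bracket in (3.3) is at most
$$
4\zeta\mathsf h+(\log\sigma+U)(Tx)-(\log\rho+U)(x)+\tfrac12K\,d^2(x,Tx).
$$
Integrating against $\rho$ proves (3.2). ∎

## 4. Proof of Theorem 2 and Corollary 4

The choice $\sigma=\pi$ in (3.2) works only if the term $K\mathcal D$ is small. We optimise over $\sigma$ instead. Put $\tau=1/(\alpha+K)$ and
$$
\Phi_\sigma(t)=\frac{W_2^2(\rho_t,\sigma)}{2\tau}+\mathcal H(\sigma),\qquad\Phi=\inf_\sigma\Phi_\sigma .
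$$
This is the Moreau–Yosida envelope of the entropy, familiar from [JKO]. It plays the role of the resolvent in the $L^2$ method of [DMS]. We first consider a regular solution.

**Step 1: inequalities for $\Phi$.** Since $K\le1/\tau$, (3.2) gives
$$
\tau(\Phi_\sigma''+\gamma\Phi_\sigma')-\Phi_\sigma\le4\zeta H_v-H_x,\qquad(\Phi_\sigma')^2\le\frac4\tau H_v\Phi_\sigma .\tag{4.1}
$$
We claim that $\Phi$ satisfies both inequalities too.

For the first, let $\chi\in W^{2,\infty}_{\rm loc}$ solve the corresponding equality, which does not involve $\sigma$. Let $\beta_-<\beta_+$ be the roots of $\tau(\beta^2+\gamma\beta)=1$. The inequality says exactly that $e^{-\beta_-t}(\Phi_\sigma-\chi)$ is a concave function of $e^{(\beta_+-\beta_-)t}$. An infimum of concave functions is concave, so $\Phi$ satisfies it.

The second inequality says that $|\sqrt{\Phi_\sigma(t)}-\sqrt{\Phi_\sigma(t')}|\le\int_{t'}^t\sqrt{H_v/\tau}$ for $t'<t$. This also passes to the infimum.

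**Step 2: $\Phi$ is smaller than $H_x$.** We argue as in [OV]. Let $\rho^u$ solve $\partial_u\rho^u=\operatorname{div}(\nabla\rho^u+\rho^u\nabla U)$ with $\rho^0=\rho_t$. This is a continuity equation whose velocity field has squared $L^2(\rho^u)$ norm equal to $-\frac d{du}\mathcal H(\rho^u)$. Hence, using (1.1) for the second bound,
$$
W_2^2(\rho^0,\rho^\tau)\le\tau\big(H_x-\mathcal H(\rho^\tau)\big),\qquad\mathcal H(\rho^\tau)\le e^{-2\alpha\tau}H_x .
$$
Take $\sigma=\rho^\tau$. Since $\alpha\tau\le1$,
$$
0\le\Phi\le\tfrac12(1+e^{-2\alpha\tau})H_x\le(1-\tfrac38\alpha\tau)H_x .
$$
With Step 1, this gives
$$
\Phi''+\gamma\Phi'\le\frac{4\zeta}\tau H_v-\frac38\alpha H_x,\qquad|\Phi'|\le\gamma\Phi+\frac{H_v}{\gamma\tau}.\tag{4.2}
$$

**Step 3: the Lyapunov function.** Write $H=H(f_t)$ and set
$$
\mathcal L=H+\varepsilon(\Phi'+\gamma\Phi),\qquad\varepsilon=\frac{\gamma}{4(\gamma^2+\zeta/\tau)} .
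$$
Then $\varepsilon\gamma\le\frac14$, $\varepsilon\zeta/(\gamma\tau)\le\frac14$ and $\varepsilon\alpha\le\gamma/4$. The second inequality in (4.2) gives, almost everywhere,
$$
\tfrac34H\le H-\tfrac14H_v\le\mathcal L\le H+\tfrac14H_v+\tfrac12H_x\le\tfrac32H .
$$
The first inequality in (4.2) and (3.1) give, in distributions,
$$
\mathcal L'\le-\gamma H_v-\tfrac38\varepsilon\alpha H_x\le-\tfrac38\varepsilon\alpha H\le-\tfrac14\varepsilon\alpha\,\mathcal L=-\nu\mathcal L .
$$
So $e^{\nu t}\mathcal L$ agrees almost everywhere with a nonincreasing function. Since $H$ is continuous in $t$, (1.2) follows for regular solutions.

By truncation and smoothing, any density of finite entropy is an $L^1(\mu)$ limit of regular data whose entropies converge to its own. Lower semicontinuity at time $t$ completes the proof of Theorem 2. ∎

*Proof of Corollary 4.* Li and Lu prove the following in $\mathbb R^n$, when $\nabla^2U\ge-K$ [LL, Theorem 1.2, §2.2 and Proposition 4.8]. Suppose that $\mu$, $f_0$ and $\sigma$ have finite second moments and that $H(f_0),\mathcal H(\sigma)<\infty$. Then $\mathcal D$ is $C^1$, (3.2) holds with $2$ in place of $4\zeta$, and (3.1) holds in integrated form.

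Under (1.1), the moment conditions follow from finiteness of the entropies. The properties of $\rho^u$ used in Step 2 hold for semiconvex $U$ by [AGS, Chapter 11]. Steps 1–3 now apply unchanged, with $\zeta=1$. ∎

## 5. Kernel bounds

Define
$$
\mathcal A_\pm=-\xi+\nabla U\cdot\nabla_V+\gamma\Delta_V\pm\gamma\,v\cdot\nabla_V .
$$
Then $h_t$ solves $\partial_th=\mathcal A_-h$. If $f_t$ is identified with its density with respect to $dx\,dv$, then $u=e^{-n\gamma t}f_t$ solves $\partial_tu=\mathcal A_+u$.

We use the kinetic local boundedness theorem, due to Pascucci and Polidoro [PP], in the form given in [GM, Proposition 12].

> Let $Q=(-1,0]\times B_1\times B_1\subset\mathbb R^{1+2n}$. Suppose $u\ge0$ is smooth and solves $\partial_tu+v\cdot\nabla_xu=\nabla_v\cdot(A\nabla_vu)+b\cdot\nabla_vu$ near $\overline Q$. Suppose $A$ is symmetric with eigenvalues in $[C_0^{-1},C_0]$, and $|b|\le C_0$. Then $u(0,0,0)\le C(n,C_0)\int_Qu$.

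**Lemma 6.** *Let $u\ge0$ be a smooth solution of $\partial_tu=\mathcal A_\pm u$ on $[0,\infty)\times TM$. For $0<t\le1$,*
$$
u(t,x,v)\le Ct^{-2n}\langle v\rangle^{8n}\sup_{t'\le t}\int_{|v'|\le|v|+1}u(t',x',v')\,dx'dv' .
$$

*Proof.* Use a finite atlas in which each point is the centre of a coordinate ball of fixed radius, with uniform bounds on the metric, its inverse and its derivatives. In coordinates,
$$
\xi=v^i\partial_{x^i}-\Gamma^k_{ij}v^iv^j\partial_{v^k},\qquad \Delta_V=\partial_{v^i}\big(g^{ij}(x)\,\partial_{v^j}\big).
$$
So the equation has the form above, with $A$ uniformly elliptic and $|b|\le C\langle v\rangle^2$.

Let $\varrho=c\sqrt t\,\langle v\rangle^{-2}$, and define
$$
\tilde u(\delta,y,w)=u\big(t+\varrho^2\delta,\;x+\varrho^2\delta v+\varrho^3y,\;v+\varrho w\big).
$$
For $(\delta,y,w)\in Q$, the position moves by at most $Cc/\langle v\rangle$ and the coordinate velocity by at most $c$. For small $c$, the image of $Q$ therefore lies in the chart, at positive times, and in $\{|v'|\le|v|+1\}$.

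The function $\tilde u$ solves an equation of the same form with drift $\varrho b$, which is uniformly bounded. Apply the quoted theorem. Changing variables back costs a factor $\varrho^{-4n}$. ∎

With the plus sign, Lemma 6 shows that every regular solution satisfies
$$
f_t(x,v)\le C\langle v\rangle^{8n}\qquad(\tfrac12\le t\le1),\tag{5.1}
$$
with $C$ independent of $f_0$.

**Lemma 7.** *For $z=(x,v)$ and $t>0$ we have $\delta_zP_t=k_t^z\mu$, where*
$$
\|k^z_t\|_2\le Ct^{-2n}e^{|v|^2/3}\quad(0<t\le1),\qquad\|k_{t+1}^z\|_2\le C\exp\big(4e^{-2\gamma t}|v|^2\big)\quad(t\ge0).\tag{5.2}
$$

*Proof.* Apply Lemma 6 with the minus sign to $u=P_t^*\varphi$, where $0\le\varphi\in C_c^\infty(TM)$. Since $\|u(t')\|_2\le\|\varphi\|_2$, Cauchy–Schwarz bounds the integral in the lemma by $C\langle v\rangle^{n/2}e^{(|v|+1)^2/4}\|\varphi\|_2$. Using $P_t=JP_t^*J$, we obtain
$$
P_t\varphi(z)\le Ct^{-2n}e^{|v|^2/3}\|\varphi\|_2 .
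$$
The existence of $k_t^z$ and the first bound follow by duality.

The Markov property then gives $\|k^z_{t+1}\|_2\le C\,\mathbb E_ze^{|V_t|^2/3}$. By (2.1),
$$
\tfrac13|V_t|^2\le\tfrac5{12}|G_t|^2+\tfrac{10}3e^{-2\gamma t}|v|^2+C .
$$
Since $\frac5{12}<\frac12$, the second bound follows. ∎

Fix $T_0\ge1$ so large that
$$
\|k^z_{T_0}\|_2\le Ce^{|v|^2/16}.\tag{5.3}
$$
Then $P_{T_0}$ is Hilbert–Schmidt. Moreover $P_{T_0}$, and hence $P_{T_0}^*=JP_{T_0}J$, is bounded from $L^2(\mu)$ to $L^4(\mu)$.

### Spectral consequences

Take $h_0=1+\varepsilon u$ with $u\in L_0^2$ bounded, and let $\varepsilon\to0$. Since $H((1+\varepsilon u)\mu)\sim\frac12\varepsilon^2\|u\|_2^2$, this shows that
$$
r(t)^2\le\eta(t).\tag{5.4}
$$
By Theorem 2, $\lambda\ge\nu/2>0$.

We now use the spectral expansion of eventually compact semigroups [EN, §V.3]. The spectrum of $L$ consists of eigenvalues of finite algebraic multiplicity, with finitely many in each right half-plane. For any $N$, the semigroup equals its restriction to finitely many generalised eigenspaces, up to an error $O(e^{-Nt})$.

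Hence $r(t)=O(e^{-\lambda't})$ for every $\lambda'<\lambda$. If $\lambda<\infty$, then $r(t)\asymp(1+t)^ke^{-\lambda t}$, where $k+1$ is the largest size of a Jordan block on the line $\operatorname{Re}\beta=-\lambda$.

Write $R_s(t)=r(t)^2+e^{-s\gamma t}$. Then
$$
r(t-t')^2\le Ce^{s\gamma t'}R_s(t)\qquad(0\le t'\le t).\tag{5.5}
$$
Indeed, if $2\lambda>s\gamma$, the left side is at most $Ce^{-s\gamma(t-t')}$. Otherwise it is at most $Ce^{2\lambda t'}r(t)^2$.

## 6. Regularisation in Fisher information

We combine Hérau's time weights [He] with a velocity-weighted, twisted Fisher information as in [V, §20]. There the weights decrease in $|v|$. Here they increase, and they are paid for by a weighted entropy.

**Lemma 8.** *Let $s>3$. For every probability measure $f_0$,*
$$
I(f_1)\le C\,E_s(f_0).\tag{6.1}
$$
*If $f_0=h_0\mu$ with $h_0\in L^4(\mu)$, then also*
$$
I(f_1)\le C\,\|h_0-1\|_4^2 .\tag{6.2}
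$$

*Proof.* By lower semicontinuity, it suffices to treat regular solutions. For (6.1), approximate $f_0$ weakly with convergence of $E_s$. For (6.2), approximate $h_0$ in $L^4(\mu)$.

**Step 1: identities.** Let $u$ be either $h_t$ (minus sign) or $e^{-n\gamma t}f_t$ (plus sign). Put
$$
\Box=\partial_t-\mathcal A_\pm,\qquad p=\nabla_V\log u,\qquad q=\nabla_H\log u,\qquad\Lambda=\langle v\rangle .
$$
On lifted functions, the commutators are
$$
[\partial_i,\mathcal A_\pm]=-D_i\pm\gamma\partial_i,\qquad[D_i,\mathcal A_\pm]=\sum_jS_{ij}\partial_j .
$$
Here $S$ is the sum of $\nabla^2U$ and a curvature term quadratic in $v$, so $|S|\le C\Lambda^2$. The chain rule gives
$$
\begin{aligned}
\Box(u\log u)&=-\gamma u|p|^2,\\
\Box(u|p|^2)&=u\big(-2\gamma|\nabla_Vp|^2-2p\cdot q\pm2\gamma|p|^2\big),\\
\Box(u\,p\cdot q)&=u\big(-2\gamma\nabla_Vp:\nabla_Vq-|q|^2\pm\gamma\,p\cdot q+Sp\cdot p\big),\\
\Box(u|q|^2)&=u\big(-2\gamma|\nabla_Vq|^2+2Sp\cdot q\big).
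\end{aligned}
$$
The adjoint of $L$ is $\mathcal A_-$ with respect to $\mu$, and $\mathcal A_++n\gamma$ with respect to $dx\,dv$. So in both cases, $\Box(uF)=uG$ implies
$$
\frac d{dt}\int\Lambda^jF\,df_t=\int\big(\Lambda^jG+F\,L\Lambda^j\big)\,df_t .\tag{6.3}
$$
Note that $|L\Lambda^j|\le C\Lambda^j$ and $L1=0$.

**Step 2: the twisted functional.** For $0\le t\le1$, let
$$
Q_t(p,q)=8t\Lambda^2|p|^2+4t^2\Lambda\,p\cdot q+t^3|q|^2\ \ge\ \tfrac13t^3\big(|p|^2+|q|^2\big).
$$
Differentiate $\int Q_t(p,q)\,df_t$ using (6.3). The terms fall into three groups.

- The terms with second derivatives sum to $-2\gamma\sum_jQ_t(\partial_jp,\partial_jq)\le0$.
- The coefficient of $|q|^2$ is $3t^2-4t^2\Lambda\le-t^2\Lambda$.
- All other terms are bounded by $C(t\Lambda^2|p||q|+\Lambda^3|p|^2)$.

By Young's inequality, the derivative is at most $C\int\Lambda^3|p|^2df_t$. Starting the solution at time $\frac12$, we obtain
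$$
\int\big(|p|^2+|q|^2\big)df_1\le C\int_{1/2}^1\!\int\Lambda^3|p|^2\,df_t\,dt .\tag{6.4}
$$

**Step 3: proof of (6.2).** Take $u=h$, so that the left side of (6.4) is $I(f_1)$. Since $\Box\Psi(h)=-\gamma h|p|^2$, (6.3) gives
$$
\frac d{dt}\int\Lambda^3\Psi(h_t)\,d\mu\le-\gamma\int\Lambda^3|p|^2df_t+C\int\Lambda^3\Psi(h_t)\,d\mu .
$$
Gronwall's lemma, (6.4), (2.2) and Cauchy–Schwarz yield
$$
I(f_1)\le C\int\Lambda^3(h_0-1)^2d\mu\le C\|h_0-1\|_4^2 .
$$

**Step 4: proof of (6.1).** Take $u=e^{-n\gamma t}f_t$, and apply (6.3) with $F=\log u$ and $j=3$. The right side of (6.4) is then at most
$$
C\sup_{1/2\le t\le1}\int\Lambda^3\big(1+|\log f_t|\big)f_t\,dx\,dv .
$$
By (5.1), $\log f_t\le C+8n\log\Lambda$. The inequality $\log y\le y$ gives
$$
f_t\log(1/f_t)\le\Lambda^{-n-4}+(n+4)f_t\log\Lambda .
$$
Now $\Lambda^{-n-1}$ is integrable on $TM$, and $\Lambda^3\log\Lambda\le C\Lambda^s$. By (2.1), the supremum is therefore at most $CE_s(f_0)$.

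Finally, $\nabla_V\log h=p+v$ and $\nabla_H\log h=q+\nabla U$. Hence
$$
I(f_1)\le2\int(|p|^2+|q|^2)\,df_1+CE_2(f_1)\le CE_s(f_0).\qquad∎
$$

## 7. Proof of Theorem 1

### Part (a)

By (2.3) and (5.2), $H(\delta_zP_t)\le C_t\langle v\rangle^2$ for every $t>0$. Convexity gives $H(f_t)\le C_tE_2(f_0)$.

Conversely, if $H(f_t)<\infty$, then $E_2(f_t)<\infty$ by (2.4). Hence $E_2(f_0)<\infty$ by (2.1).

### Part (b)

By convexity, it suffices to take $f_0=\delta_z$ with $z=(x,v)$. Let $t_z=\gamma^{-1}\log\langle v\rangle$, the time that friction needs to reduce the speed to order one. Let $T_1=T_0+2$.

*Case 1: $1\le t<t_z+T_1$.* Then $y=e^{-\gamma t}\langle v\rangle\ge e^{-\gamma T_1}$. For $s\ge2$, (2.3) and (5.2) give
$$
H(f_t)\le C(1+y^2)\le Cy^s .
$$
For $s>3$, (6.1) and (2.1) give
$$
I(f_t)\le CE_s(f_{t-1})\le C(1+y^s)\le Cy^s .
$$
Since $y^s=\langle v\rangle^se^{-s\gamma t}$, both claims hold.

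*Case 2: $t\ge t_z+T_1$.* By (5.2), $\|k^z_{t_z+1}\|_2\le C$. So by (5.5),
$$
N:=\|k^z_{t-T_0-1}-1\|_2^2\le C\,r(t-t_z-T_1)^2\le C\langle v\rangle^sR_s(t).
$$
By (2.2), $H(f_t)\le\|k_t^z-1\|_2^2\le N$. By (6.2) and the $L^2\to L^4$ bound on $P_{T_0}^*$,
$$
I(f_t)\le C\|k^z_{t-1}-1\|_4^2\le CN .
$$

### Part (c)

**Lower bound.** The bound $\eta(t)\ge r(t)^2$ is (5.4). For the other bound, let $f_0$ be $\mu$ conditioned on $\{|v|\ge R\}$, and let $R\to\infty$. Then $H(f_0)\sim R^2/2$.

Put $\Omega=\{|v|\ge e^{-\gamma t}R-\sqrt R\}$. By (2.1), $f_t(\Omega)\to1$, while $-\log\mu(\Omega)\sim e^{-2\gamma t}R^2/2$. Thus (2.3) gives $\eta(t)\ge e^{-2\gamma t}$.

**Upper bound.** Since $\eta\le1$, we may assume $t\ge T_0$. Let $f_0=h_0\mu$ and $H_0=H(f_0)$. If $H_0\ge\frac12$, then $E_2(f_0)\le CH_0$ by (2.4), and part (b) applies.

Assume now that $H_0<\frac12$, and set
$$
\Omega=\{h_0>e^{2+|v|^2/4}\},\qquad\varepsilon=f_0(\Omega),\qquad\tilde h=h_0\mathbf 1_{\Omega^c}.
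$$
On $\Omega$ we have $\Psi(h_0)\ge h_0(1+|v|^2/4)$. Therefore
$$
\mu(\Omega)\le\varepsilon\le H_0,\qquad\int_\Omega\langle v\rangle^2df_0\le4H_0 .
$$
Write $f_0=(1-\varepsilon)f_0'+\varepsilon f_0''$ by conditioning on $\Omega^c$ and on $\Omega$. The second term is absent if $\varepsilon=0$. Part (b) gives $\varepsilon H(f_t'')\le CH_0R_2(t)$.

By invariance of $\mu$, the density $h'_t$ of $f'_t$ satisfies
$$
(1-\varepsilon)(h_t'-1)=\int\big(\tilde h(z)-1\big)\,(k_t^z-1)\,\mu(dz).
$$
By (5.3), $\|k_t^z-1\|_2\le C\,r(t-T_0)\,e^{|v|^2/16}$. Minkowski's inequality and Cauchy–Schwarz give
$$
\|h_t'-1\|_2^2\le C\,r(t-T_0)^2\int\frac{(\tilde h-1)^2}{1+\tilde h}\,d\mu\;\int(1+\tilde h)\,e^{|v|^2/8}\,d\mu .
$$
By (2.2), the first integral is at most $2H_0+\mu(\Omega)\le3H_0$. The second is bounded by a constant, because $\tilde h\le e^{2+|v|^2/4}$ and $\frac14+\frac18<\frac12$.

Hence $H(f_t')\le CH_0R_2(t)$, by (2.2) and (5.5). Convexity gives $H(f_t)\le CH_0R_2(t)$.

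### Part (d)

Suppose $\lambda<\infty$. Choose an eigenvalue $\beta$ with $\operatorname{Re}\beta=-\lambda$, and a complex-valued $\varphi\in L^2_0$ with $(L-\beta)^{k+1}\varphi=0\ne(L-\beta)^k\varphi$. Choose a real $u\in L_0^2$ with $|u|\le1$ and $\int u\,(L-\beta)^k\varphi\,d\mu\ne0$. For large $t$,
$$
\|P_t^*u\|_2\,\|\varphi\|_2\ge\Big|\int u\,P_t\varphi\,d\mu\Big|\ge c\,t^ke^{-\lambda t}.
$$
For $h_0=1+u$ we have $0\le h_t\le2$. So (2.2) gives $H(f_t)\ge\frac16\|P_t^*u\|_2^2\ge c\,r(t)^2$.

For the second claim, choose $f_0$ with $f_0(|v|\ge R)=R^{-s}(\log R)^{-2}$ for large $R$. Then $E_s(f_0)<\infty$. Let $\Omega=\{|v|\ge t\}$. For large $t$, (2.1) gives
$$
f_t(\Omega)\ge\tfrac12f_0\big(|v|\ge2te^{\gamma t}\big)\ge c\,t^{-s-2}e^{-s\gamma t}.
$$
Since $\mu(\Omega)\le Ce^{-t^2/4}$, (2.3) gives $H(f_t)\ge f_t(\Omega)$ for large $t$. ∎

**Remark 9 (optimality in the friction).** Suppose $\eta(t)\le2e^{-\nu' t}$ for all $t$. Part (c) gives $\nu'\le2\gamma$.

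Next take a nonzero $\varphi\in C^\infty(M)$ with $\pi$-mean zero, and set $u=\varphi+\gamma^{-1}v\cdot\nabla\varphi$. Then
$$
Lu=\gamma^{-1}\big(\nabla^2\varphi(v,v)-\nabla U\cdot\nabla\varphi\big),\qquad \|u\|_2\ge\|\varphi\|_2 .
$$
So $r(t)\ge1-C't/\gamma$, with $C'$ independent of $\gamma$. At $t=\gamma/(2C')$, (5.4) gives $\nu'\le2C'\log8/\gamma$. Hence the order $\min(\gamma,1/\gamma)$ in Theorem 2 cannot be improved.

## 8. Proof of Theorem 3

We build a region of very small volume that traps an open cone of geodesics. A fast particle changes direction slowly under the noise, so it stays trapped for a long time. In this section, constants do not depend on $\varepsilon$, which is small.

**The base surface.** Choose a smooth function $k_\varepsilon:[0,\infty)\to[1,\varepsilon^{-2}]$ equal to $\varepsilon^{-2}$ on $[0,\varepsilon]$ and to $1$ on $[1.1\varepsilon,\infty)$. Solve
$$
a''=-k_\varepsilon a,\qquad a(0)=0,\qquad a'(0)=1 .
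$$
Then $a(y)=\varepsilon\sin(y/\varepsilon)$ on $[0,\varepsilon]$, and $0\le a(y)\le y$ on $[0,1.1\varepsilon]$. Consequently
$$
0.4\le\cos1-0.11\le a'(1.1\varepsilon)\le1 .
$$
For $y\ge1.1\varepsilon$ we thus have $a(y)=A\sin(y+y_0)$, with $0.4\le A\le2$ and $y_0=O(\varepsilon)$.

Double the disc with metric $dy^2+a(y)^2d\vartheta^2$ across the first maximum of $a$. This gives a smooth two-sphere $N$ with Gauss curvature $K_N\ge1$. Its area lies between two positive constants. On the disc $\{y\le\varepsilon\}$ around one pole, $K_N=\varepsilon^{-2}$.

**The metric.** Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For a small fixed $\delta\in(0,\frac14]$, put
$$
\psi=1+\delta\chi(y/\varepsilon),\qquad g_\varepsilon=g_N+\varepsilon^2\psi^2g_{S^2}\quad\text{on }N\times S^2 .
$$
Let $X$ and $Y$ be unit vectors tangent to the base and to the fibre. The warped product formulas give $\mathrm{Ric}(X,Y)=0$ and
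$$
\mathrm{Ric}(X,X)=K_N-\frac{2\nabla^2\psi(X,X)}\psi,\qquad\mathrm{Ric}(Y,Y)=\frac1{\varepsilon^2\psi^2}-\frac{\Delta_N\psi}\psi-\frac{|\nabla\psi|^2}{\psi^2}.
$$
The derivatives of $\psi$ vanish outside $\{y\le\varepsilon\}$, and $|\nabla\psi|^2+|\nabla^2\psi|\le C\delta\varepsilon^{-2}$. For $\delta$ small enough, $\mathrm{Ric}\ge1$ for all small $\varepsilon$. The sets $\{y<\varepsilon/2\}$ and $\{y<\varepsilon\}$ both have normalised volume comparable to $\varepsilon^2$.

**Trapping.** Split $v=v^N+v^F$ into base and fibre components. Both $|v|^2$ and the Clairaut integral $\psi^2|v^F|^2$ are constant along geodesics. Hence
$$
F=\psi^2|v^F|^2-|v|^2
$$
satisfies $\xi F=0$. Moreover, $F>0$ forces $\psi>1$, and so $y<\varepsilon$.

In each fibre of $TM$, $F$ is a quadratic form with eigenvalues in $[-1,1]$. Therefore
$$
LF=\gamma(\Delta_VF-2F),\qquad|\Delta_VF|\le8,\qquad|\nabla_VF|\le2|v| .
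$$
For large $R$, let $f_0$ be $\mu$ conditioned on
$$
\{\,y<\varepsilon/2,\ \ |v^N|\le1,\ \ R\le|v^F|\le R+1\,\}.
$$
Then $H(f_0)\le2\log(1/\varepsilon)+C_R$, and $F(Z_0)\ge2\delta R^2-1$.

By Itô's formula, $e^{2\gamma T}F(Z_T)-F(Z_0)$ is the sum of a term bounded by $C$ and a centred stochastic integral. By (2.1), the variance of that integral is at most $CR^2$. These constants depend only on $\gamma$ and $T$. Chebyshev's inequality gives
$$
f_T(y<\varepsilon)\ge\mathbb P\big(F(Z_T)>0\big)\ge1-C/R^2 .
$$
By (2.3),
$$
H(f_T)\ge(1-C/R^2)\cdot2\log(1/\varepsilon)-C .
$$
Thus $\liminf_{\varepsilon\to0}\eta_{g_\varepsilon}(T)\ge1-C/R^2$. Let $R\to\infty$ and recall that $\eta\le1$. ∎
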